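\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ld}{\underline d_\mu}
\newcommand{\ud}{\overline d_\mu}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

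\begin{document}
\title[Thin annuli and return times along all radii]{Thin annuli and exponential distribution of return times along all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pawelec, Urba\'nski and Zdunik proved that, for a Weakly Markov system in $\R^d$, the normalized entry and return times to balls around a typical point converge to the exponential law, provided that the radii avoid a small exceptional set. We show that no exceptional set is needed if the map is $C^{1+\alpha}$. With no regularity of the map, none is needed if the lower pointwise dimension of the measure exceeds $\lfloor (d-1)/2\rfloor$, which is automatic on the line and in the plane.

Both conditions are sharp. For every $d\ge3$ and $0<s\le\lfloor (d-1)/2\rfloor$ we construct a Weakly Markov system of dimension $s$ in $\R^d$ for which the exponential law fails at almost every point. Except at the endpoint, it is a $C^1$ expanding repeller.

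The main ingredient is that every ergodic measure of positive entropy of a $C^{1+\alpha}$ map gives negligible relative mass to annuli of radius $r$ and width $r^\kappa$, for every $\kappa>1$, at almost every centre and along all radii. As applications we obtain the Poisson law for non-conformal repellers, holomorphic endomorphisms of projective spaces, and Gibbs measures of Axiom A diffeomorphisms in every dimension.
\end{abstract}
\keywords{return times, thin annuli, exponential law, Lyapunov exponents}
\subjclass[2020]{Primary 37B20; Secondary 37A25, 37D25, 28A80}
\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $(X,\rho)$ is either a Borel subset of Euclidean space $\R^d$ or a compact subset of a smooth $d$-dimensional Riemannian manifold. The map $T\colon X\to X$ is Borel and $\mu$ is a $T$-invariant Borel probability measure. For a set $U$ of positive measure put
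\[
\tau_U(y):=\inf\{n\ge1:T^ny\in U\},\qquad \mu_U:=\mu(\,\cdot\,\cap U)/\mu(U).
\]
Let $B_r=B(x,r)$ be the open ball. We say that \emph{the exponential laws hold at $x$ along all radii} if
\begin{align}
\lim_{r\to0}\ \sup_{t\ge0}\big|\mu\big(\tau_{B_r}>t/\mu(B_r)\big)-e^{-t}\big|&=0,\label{entry}\\
\lim_{r\to0}\ \sup_{t\ge0}\big|\mu_{B_r}\big(\tau_{B_r}>t/\mu(B_r)\big)-e^{-t}\big|&=0.\label{return}
\end{align}

Hirata, Saussol and Vaienti \cite{HSV} gave a general method for deriving such laws from mixing. To apply it to a ball one approximates the indicator of the ball by a Lipschitz function, and the error is the measure of a thin annulus. A bound on this measure has therefore become a standard hypothesis; see \cite{S2,PS}.

Pawelec, Urba\'nski and Zdunik \cite{PUZ} showed that every measure on $\R^d$ satisfies such a bound along most radii. Their main theorem states that, for every Weakly Markov system in $\R^d$ (Definition~\ref{d:WM}) and almost every $x$, the limits \eqref{entry} and \eqref{return} hold when $r$ avoids an exceptional set. The relative length of this set in $(0,r]$ is $o(r^{\log^\beta(1/r)})$, for any prescribed $\beta>0$. Our aim is to decide when it can be removed.

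Annuli have been controlled along all radii in several situations. A volume count suffices for measures of dimension greater than $d-1$. For SRB measures, Chazottes and Collet \cite{CC} treated Young towers with one-dimensional unstable manifolds, and Su and Bunimovich \cite{SB} later removed the restrictions on dimension, in particular for Axiom A attractors. For conformal iterated function systems there are the results of \cite{PUZ}, which allow overlaps and infinite alphabets, and those of Huang, Li and Velani \cite{HuLV}. General measures were studied by Buczolich and Seuret \cite{BuS}. They showed that the threshold $d-1$ cannot be lowered for the maximum norm, and they went below it in the Euclidean plane, down to dimension $0.89$.

\subsection{Thin annuli and smooth systems}
We write $\ld(x)$ and $\ud(x)$ for the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. For $\kappa>1$ put
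\[
\Delta_\kappa(x,r):=\{y:|\rho(x,y)-r|\le r^\kappa\}.
\]

\begin{dfn}
The measure $\mu$ has \emph{$\kappa$-thin annuli at $x$} if
\[
\lim_{r\to0}\frac{\mu(\Delta_\kappa(x,r))}{\mu(B(x,r))}=0 .
\]
\end{dfn}

If this holds at almost every $x$ for some $\kappa=\kappa(x)$, then $\mu$ has the Full Thin Annuli Property of \cite{PUZ}.

\begin{dfn}
The system is \emph{smooth} if $X$ is compact and, for some $\alpha\in(0,1]$, the map $T$ extends to a $C^{1+\alpha}$ map from a neighbourhood of $X$ into the ambient manifold.
\end{dfn}

A smooth system may be non-invertible and may have critical points.

\subsection{Main results}

\begin{thma}\label{A}
Let $(T,X,\mu,\rho)$ be a Weakly Markov system. Assume that either
\begin{enumerate}[\rm(a)]
\item the system is smooth, or
\item $X\subset\R^d$ and $\ld>\lfloor (d-1)/2\rfloor$ almost everywhere.
\end{enumerate}
Then the exponential laws hold along all radii at $\mu$-almost every point. In particular they do so for every Weakly Markov system in $\R$ or $\R^2$.
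\end{thma}

It is natural to hope that neither (a) nor (b) is needed. This is false: $C^{1+\alpha}$ cannot be replaced by $C^1$, and the inequality in (b) cannot be weakened.

\begin{thma}\label{B}
Let $d\ge3$ and $0<s\le\lfloor (d-1)/2\rfloor$. There is a Weakly Markov system in $\R^d$, with $\ld=\ud=s$ almost everywhere, such that almost every $x$ admits a sequence of radii $r\to0$ along which
\begin{align*}
\mu\big(\tau_{B_r}>t/\mu(B_r)\big)&\longrightarrow\tfrac12e^{-2t/3}+\tfrac12e^{-4t/3},\\
\mu_{B_r}\big(\tau_{B_r}>t/\mu(B_r)\big)&\longrightarrow\tfrac13e^{-2t/3}+\tfrac23e^{-4t/3}
\end{align*}
for all $t>0$. If $s<\lfloor (d-1)/2\rfloor$, the system can be taken to be a $C^1$ expanding repeller, conjugate to a full shift, with its measure of maximal entropy.
\end{thma}

Theorem~\ref{A} rests on three results. The first two concern annuli and require no mixing.

\begin{thma}\label{C}
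If the system is smooth and $\mu$ is ergodic with positive entropy, then at $\mu$-almost every point $\mu$ has $\kappa$-thin annuli for every $\kappa>1$.
\end{thma}

No hyperbolicity, conformality or Gibbs property is assumed here. The range of $\kappa$ is optimal, since the conclusion with $\kappa=1$ fails for Lebesgue measure.

\begin{thma}\label{D}
Let $\mu$ be any Borel probability measure on $\R^d$ and let $m=\lfloor (d-1)/2\rfloor$. At $\mu$-almost every $x$ with $\ld(x)>m$, the measure $\mu$ has $\kappa$-thin annuli for every
\[
\kappa>\frac{d(m+2)(m+3)}{\ld(x)-m}.
\]
\end{thma}

The threshold $m$ is optimal by Theorem~\ref{B}. We make no such claim for the bound on $\kappa$.

The third result passes from annuli to return times. It uses a mixing condition (Definition~\ref{d:RM}) that is weaker than the one in \cite{PUZ} and also covers hyperbolic diffeomorphisms. We say that \emph{the Poisson law holds} for a family of sets $U$ with $\mu(U)\to0$ if the point processes
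\[
\sum_{j\ge1}\1_U(T^jy)\,\delta_{j\mu(U)}
\]
converge in distribution to the Poisson process of rate one, both for $y$ distributed according to $\mu$ and for $y$ distributed according to $\mu_U$. For balls this implies \eqref{entry} and \eqref{return}; the uniformity in $t$ comes from monotonicity.

\begin{thma}\label{E}
Suppose that the system is rapidly mixing and that, at almost every $x$, we have $\ld(x)>0$ and $\mu$ has $\kappa$-thin annuli for some $\kappa=\kappa(x)$. Then for almost every $x$ the Poisson law holds for $B(x,r)$ as $r\to0$.
\end{thma}

Most of the work goes into Theorem~\ref{C}. We condition $\mu$ on local unstable sets and single out the slowest exponent that the conditional measures detect. At small scales they are then, up to a polynomially small error, almost conformal images of measures that are not carried by any convex quadric. Hence at a positive proportion of scales a definite fraction of the mass leaves any given sphere. This last mechanism is familiar for self-similar and conformal measures \cite{KLW,DFSU,PUZ}. The point here is that positive entropy alone provides enough conformality to run it.

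\section{Convergence to Exponential Distribution for Rapidly Mixing Systems}

This section introduces the two classes of mixing systems and proves Theorem~\ref{E}. We write $\Cov(f,g)=\mu(fg)-\mu(f)\mu(g)$.

\begin{dfn}[\cite{PUZ}]\label{d:WM}
The system is \emph{Weakly Markov} if the following hold.
\begin{enumerate}[(i)]
\item For some H\"older norm $\|\cdot\|$ and some $C>0$, $\gamma\in(0,1)$, we have
$|\Cov(g,f\circ T^n)|\le C\gamma^n\|g\|\,\mu(|f|)$
for all $n$, all $g$ with $\|g\|<\infty$ and all $f\in L^\infty(\mu)$.
\item $0<\ld\le\ud<\infty$ almost everywhere.
\item $\liminf_{r\to0}\big(\min_{B(x,r)}\tau_{B(x,r)}\big)/\log(1/r)>0$ for almost every $x$.
\end{enumerate}
\end{dfn}

\begin{dfn}\label{d:RM}
The system is \emph{rapidly mixing} if for every $p>0$ there is $C_p$ such that
\begin{equation}\label{RM}
\Big|\Cov\Big(g_0,\prod_{j=1}^Ng_j\circ T^{n+j-1}\Big)\Big|\le C_p\,LN\,n^{-p}
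\end{equation}
for all $n,N,L\ge1$ and all $L$-Lipschitz functions $g_0,\dots,g_N\colon X\to[0,1]$.
\end{dfn}

Condition (i) implies \eqref{RM}, and so does superpolynomial decay of correlations of Lipschitz functions against $L^\infty$. Taking $N=1$ shows that a rapidly mixing system is mixing, hence ergodic.

We use three standard facts, valid for any Borel probability measure $\mu$ on our spaces.
\begin{enumerate}[(F1)]
\item $\ud\le d$ almost everywhere.
\item For almost every $x$ and every $\eps>0$, we have $\mu(B(x,3r))\le r^{-\eps}\mu(B(x,r))$ for all small $r$; see \cite{BS}.
\item The Besicovitch differentiation theorem holds, for open and for closed balls.
\end{enumerate}

The two lemmas below follow known arguments. The first is a form of the recursion in \cite{HSV,Col,CC}. The second is the approach to short returns of \cite{S1,S2,PS}.

\begin{lem}\label{l:crit}
Consider a family of sets $U$ with $b:=\mu(U)\to0$, and integers $q=q(U)\ge1$ such that $qb\to0$ and $\mu_U(\tau_U\le q)\to0$. Suppose that for every $t>0$
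\begin{equation}\label{cov}
\Cov\Big(\1_U,\prod_{q<j\le t/b}(1-s_j\1_U\circ T^j)\Big)=o(b),
\end{equation}
uniformly in $s_j\in[0,1]$. Then the Poisson law holds for this family.
\end{lem}

\begin{proof}
Let $\varphi\colon[0,\infty)\to[0,1)$ be continuous with support in $[0,t]$. Put $s_j=\varphi(jb)$ and $Z_k=\prod_{j>k}(1-s_j\1_U\circ T^j)$. Deleting the first $q$ factors of $Z_k$ changes $\Cov(\1_U\circ T^k,Z_k)$ by at most $b\,\mu_U(\tau_U\le q)+qb^2=o(b)$. By \eqref{cov} and invariance, this covariance is therefore $o(b)$, uniformly in $k\ge0$. Thus
\[
\mu(Z_{k-1})=\mu(Z_k)-s_k\,\mu(\1_U\circ T^k\cdot Z_k)=(1-s_kb)\mu(Z_k)+o(b).
\]
Iterating over $1\le k\le t/b$ gives $\mu(Z_0)\to\exp(-\int\varphi)$. The case $k=0$ of the covariance estimate gives $\mu_U(Z_0)=\mu(Z_0)+o(1)$. With $\varphi=1-e^{-f}$, this is the required convergence of Laplace functionals.
\end{proof}

\begin{lem}\label{l:short}
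Suppose that the system is rapidly mixing and $\ld>0$ almost everywhere. Then for almost every $x$ and all sufficiently small $a>0$,
\[
\mu_{B_r}\big(\tau_{B_r}\le\lceil r^{-a}\rceil\big)\to0\quad\text{as }r\to0.
\]
\end{lem}

\begin{proof}
Up to a null set, $X$ is a countable union of bounded sets $G$, each with constants $C,s>0$ such that $\mu(B(y,t))\le Ct^s$ for $y\in G$ and $t>0$. Fix such a set and let $t_n=n^{-2/s}$.

A maximal $t_n$-separated set $\{y_i\}\subset G$ has $O(t_n^{-d})$ points, and the balls $B(y_i,3t_n)$ have bounded overlap. Take $t_n^{-1}$-Lipschitz functions $g_i$ with $\1_{B(y_i,2t_n)}\le g_i\le\1_{B(y_i,3t_n)}$. By \eqref{RM},
\[
\mu\{y\in G:\rho(T^ny,y)<t_n\}\le\sum_i\mu(g_i\cdot g_i\circ T^n)=O(t_n^s+t_n^{-d-1}n^{-p}),
\]
which is summable for large $p$. So almost every $y\in G$ satisfies $\rho(T^ny,y)\ge t_n$ for all large $n$. Such a point is not periodic, so it lies in one of the sets
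\[
G_j=\{y:\rho(T^ny,y)\ge t_n/j\text{ for all }n\ge1\}.
\]
If $a<s/2$ and $r$ is small, no point of $G_j\cap B_r$ returns to $B_r$ by time $\lceil r^{-a}\rceil$. Now apply (F3) at the points of $G_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Fix a typical $x$, and let $U=B(x,r)$, $b=\mu(U)$ and $q=\lceil r^{-a}\rceil$, with $a<\ld(x)$ as in Lemma~\ref{l:short}. Then $qb\to0$, and it remains to check \eqref{cov}.

Take functions $g,h\colon X\to[0,1]$, both $L$-Lipschitz with $L=2r^{-\kappa}$, such that
\[
0\le g-\1_U\le h\le\1_{\Delta_\kappa(x,r)}.
\]
Then $\mu(h)=o(b)$ and $\mu(g)=O(b)$. Let $Z$ be the product in \eqref{cov}, and let $\widetilde Z$ be the same product with $g$ in place of $\1_U$. We have $0\le Z-\widetilde Z\le\sum_{q<j\le t/b}h\circ T^j$. Using \eqref{RM} in the last two lines, we get
\begin{align*}
|\Cov(g-\1_U,Z)|&\le\mu(h),\\
|\Cov(g,Z-\widetilde Z)|&\le (t/b)\big(2\mu(g)\mu(h)+C_pLq^{-p}\big),\\
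|\Cov(g,\widetilde Z)|&\le C_pL(t/b)q^{-p}.
\end{align*}
By (F1), $b\ge r^{d+1}$ for small $r$. Hence all three bounds are $o(b)$ if $p$ is large.
\end{proof}

\section{The Full Thin Annuli Property}

In both proofs of this section we discard part of the measure, by means of the following observation.

\begin{lem}\label{l:dens}
Let $\nu\le\mu$ be a measure and let $g=d\nu/d\mu$. Suppose that $\nu(\Delta_\kappa(x,r))=o(\mu(B(x,r)))$ for $\nu$-almost every $x$. Then for $\nu$-almost every $x$
\[
\limsup_{r\to0}\frac{\mu(\Delta_\kappa(x,r))}{\mu(B(x,r))}\le\frac{1-g(x)}{g(x)}.
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta_\kappa(x,r)$ and $B=B(x,r)$. The union $B\cup\Delta$ is a closed ball, so (F3) gives
$(\mu-\nu)(\Delta)\le(1-g(x)+o(1))(\mu(B)+\mu(\Delta))$.
Add $\nu(\Delta)=o(\mu(B))$ and rearrange.
\end{proof}

\subsection{Full Thin Annuli Property holds above the dimension threshold}

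Let $m=\lfloor (d-1)/2\rfloor$. The proof of Theorem~\ref{D} uses the fact that $m+2$ spheres with affinely independent centres meet in a set of dimension at most $m$. Intersections of Euclidean annuli are also the basis of the planar result in \cite{BuS}.

\begin{lem}\label{l:inc}
Let $\nu$ be a measure of mass at most one, carried by a set $G\subset\R^d$ of diameter at most one. Suppose that $\nu(B(y,t))\le Ct^s$ for all $y,t$, where $s>m$. For $0<\delta<1$ put
\[
\Theta_\delta(z):=\sup_{0\le r\le1}\nu\{y:\big||y-z|-r\big|\le\delta\}.
\]
Then $\int\Theta_\delta\,d\nu=O(\delta^c)$, where $c=(s-m)/((m+2)(m+3))$.
\end{lem}

\begin{proof}
Among the annuli $\{y:||y-z|-r|\le2\delta\}$ with $r\in\delta\Z\cap[0,1]$, let $S(z)$ be the first one of largest measure. Then $\Theta_\delta(z)\le\nu(S(z))$. By Fubini's theorem and H\"older's inequality,
\begin{equation}\label{holder}
\begin{split}
\Big(\int\Theta_\delta\,d\nu\Big)^{m+2}&\le\int\nu\{z:y\in S(z)\}^{m+2}\,d\nu(y)\\
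&=\int\nu\Big(\bigcap_{i=0}^{m+1}S(z_i)\Big)\,d\nu(z_0)\cdots d\nu(z_{m+1}).
\end{split}
\end{equation}
Put $t=\delta^{1/(m+3)}$. Consider an affine subspace of dimension at most $m$, or a sphere of dimension at most $m$ and radius at most one. The part of its $O(t)$-neighbourhood that lies in $G$ is covered by $O(t^{-m})$ balls of radius $t$, so it has measure $O(t^{s-m})$.

Consequently, outside a set of tuples of measure $O(t^{s-m})$, each $z_i$ with $i\ge1$ is at distance at least $t$ from the affine hull of $z_0,\dots,z_{i-1}$. Fix such a tuple in $G^{m+2}$. The vectors $z_i-z_0$ have length at most one and span a parallelepiped of volume at least $t^{m+1}$. The smallest singular value of the matrix they form is thus at least a constant times $t^{m+1}$. Let $W$ be their span.

If $y,y'\in G\cap\bigcap_iS(z_i)$, then $|y-z_i|^2-|y'-z_i|^2=O(\delta)$ for every $i$. Subtracting gives $\langle y-y',z_i-z_0\rangle=O(\delta)$. So the $W$-component of $y-z_0$ is determined up to $O(\delta t^{-m-1})=O(t^2)$. The squared length of its $W^\perp$-component is then determined up to $O(t^2)$, and that length up to $O(t)$. Therefore $G\cap\bigcap_iS(z_i)$ lies within $O(t)$ of a point or of a sphere of dimension $d-m-2\le m$ and radius at most one. It follows that \eqref{holder} is $O(t^{s-m})$.
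\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Fix rationals $s>m$, $a>d$ and $\kappa>\max\{1,a/c\}$, with $c$ as in Lemma~\ref{l:inc}. The set $\{\ld>s\}$ is covered by countably many sets $G$ such that $\nu=\mu|_G$ satisfies the hypotheses of that lemma. For such a $\nu$ and $\delta_n=2^{-\kappa n}$ we have $\sum_n2^{an}\int\Theta_{\delta_n}\,d\nu<\infty$. Hence, for $\nu$-almost every $x$ and all small $r$,
\[
\nu(\Delta_\kappa(x,r))\le(2r)^a=o(\mu(B(x,r))),
\]
where we used (F1). Lemma~\ref{l:dens}, with $g=\1_G$, gives $\kappa$-thin annuli almost everywhere on $G$. Since $s$ may be taken close to $\ld(x)$ and $a$ close to $d$, the theorem follows.
\end{proof}

\subsection{Natural Extension and Lyapunov Exponents: Preliminaries}

For the rest of this section the hypotheses of Theorem~\ref{C} are in force.

We may assume that the ambient manifold is a Euclidean space. Indeed, embed it isometrically by Nash's theorem, and extend $T$ by composing it with the nearest point retraction. On $X$ the Riemannian distance equals $|x-y|+O(|x-y|^2)$. Thus for $1<\kappa'<\kappa<2$ and small $r$, the Euclidean annulus $\Delta_{\kappa'}(x,r)$ contains both the Riemannian annulus $\Delta_\kappa(x,r)$ and the difference of the two balls of radius $r$, all intersected with $X$. So the Euclidean statement implies the Riemannian one.

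Let then $X\subset\R^d$, and fix $L\ge2$ such that for $x,y\in X$
\[
|Ty-Tx|\le L|y-x|,\qquad|Ty-Tx-DT(x)(y-x)|\le L|y-x|^{1+\alpha}.
\]
Let $\Omega=\{\om\in X^\Z:T\om_n=\om_{n+1}\text{ for all }n\}$, let $\sigma$ be the left shift, and let $\PP$ be the invariant lift of $\mu$. It is ergodic and has the same entropy $h$ as $\mu$. This entropy is finite because $T$ is Lipschitz. For measurable partitions and conditional entropy we refer to \cite{Ro}.

Put $A^n(\om)=DT^n(\om_0)$ for $n\ge0$, and $A=A^1$. We need the Oseledets theorem for possibly singular matrices over an invertible base \cite{FLQ}, together with the tempered bounds of \cite[Theorem~2]{DF}. Grouping the exponents into those below, equal to and above a given number yields the following statement.

\begin{prop}\label{p:os}
Let $\lambda\in\R$. There are $\chi>0$ and, on an invariant set of full measure, a measurable splitting $\R^d=E^-(\om)\oplus E^0(\om)\oplus E^+(\om)$ with the following properties. The projections $p^-,p^0,p^+$ commute with the cocycle, and the cocycle is invertible on $E^0$ and on $E^+$. For each $\eps>0$ there is a measurable function $\ell\ge1$ with $\ell\circ\sigma^{\pm1}\le e^\eps\ell$ such that for $n\ge0$
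\[
\|A^np^-\|\le\ell e^{(\lambda-\chi)n},\qquad\|A^{\pm n}p^0\|\le\ell e^{(\pm\lambda+\eps)n},\qquad\|A^{-n}p^+\|\le\ell e^{-(\lambda+\chi)n}.
\]
\end{prop}

Any of the three spaces may be zero, and $\chi$ may be decreased at will.

For $\om,\om'\in\Omega$ and $n\ge0$ write
\[
u_n=\om'_{-n}-\om_{-n},\qquad e_n=u_n-A(\sigma^{-n-1}\om)u_{n+1},
\]
so that $|e_n|\le L|u_{n+1}|^{1+\alpha}$. An operator applied to $u_n$ or $e_n$ is always taken at the base point $\sigma^{-n}\om$. With this convention,
\begin{align}
u_n&=A^{j-n}u_j+\sum_{i=n}^{j-1}A^{i-n}e_i&&(0\le n\le j),\label{fw}\\
p^*u_n&=A^{-n}p^*u_0-\sum_{i=0}^{n-1}A^{i-n}p^*e_i&&(*\in\{0,+\}).\label{bw}
\end{align}

\subsection{Full Thin Annuli Property holds for smooth systems of positive entropy}

We first state the three lemmas that make up the proof of Theorem~\ref{C}. For a measurable partition $\xi$ of $\Omega$ we write $\xi_n=\sigma^{-n}\xi$, and we let $\PP_\om$ be the conditional measure on the atom $\xi(\om)$.

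\begin{lem}\label{l:part}
There are a measurable partition $\xi$ of $\Omega$ and $\beta>0$ such that:
\begin{enumerate}[\rm(a)]
\item the partitions $\xi_n$ increase to the partition into points;
\item $|u_n|\le2\sqrt d\,2^{-\beta n}$ for all $n\ge0$ whenever $\om'\in\xi(\om)$;
\item $\PP_\om(\xi_1(\om))>0$ almost surely;
\item $\xi$ is not the partition into points modulo null sets.
\end{enumerate}
\end{lem}

For $C^2$ diffeomorphisms, partitions of this kind are provided by the theory of Ledrappier and Young \cite{LY}. We give a direct proof that covers our setting.

By a \emph{convex quadratic} we mean a polynomial $Q=Q(0)+l+q$, where $l$ is linear and $q$ is a positive semidefinite quadratic form, possibly zero. We use the norm $\|Q\|=|Q(0)|+\|l\|+\|q\|$.

\begin{lem}\label{l:chart}
There are $\lambda,\chi>0$, an integer $D\ge1$, a measurable map $\Phi\colon\Omega\to\R^D$, and affine maps $F_k^\om\colon\R^D\to\R^d$, $k\ge0$, depending $\xi$-measurably on $\om$, such that for almost every $\om$:
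\begin{enumerate}[\rm(a)]
\item $\om_{-k}=F_k^\om(\Phi(\om))+O(e^{-(\lambda+\chi)k})$ as $k\to\infty$;
\item all $D$ singular values of the linear part of $F_k^\om$ are $e^{-\lambda k+o(k)}$;
\item $\PP_\om(Q(\Phi)\ne0)>0$ for every nonzero convex quadratic $Q$ on $\R^D$.
\end{enumerate}
The error terms may depend on $\om$.
\end{lem}

\begin{lem}\label{l:nonc}
For every $\kappa>1$ there are $\theta>0$ and increasing sets $G_j\subset\Omega$, with union of full measure, such that for every $j$, all $r<r_j$ with some $r_j>0$, and all $z\in\R^d$,
\[
\PP\{\om\in G_j:\om_0\in\Delta_\kappa(z,r)\}\le r^\theta\mu(B(z,3r)).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:part}]
Choose a finite partition $\mathcal P$ of $\Omega$ with $h_0:=h(\sigma,\mathcal P)>0$. Apply Proposition~\ref{p:os} with $\lambda=0$. Fix $0<\gamma<\min\{\chi,h_0/(4d)\}$, and let $\ell$ correspond to $\eps=\gamma/2$. Choose $\beta>0$ with $2^\beta<e^{\gamma/2}$.

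Let $\cD_k$ be the partition of $\R^d$ into dyadic cubes of side $2^{-k}$, with all these partitions translated by one vector $v\in[0,1]^d$. A given point is within $t$ of the boundary of its cube for a set of $v$ of Lebesgue measure at most $2dt2^k$. By the Borel--Cantelli lemma and Fubini's theorem we can fix $v$ so that, almost surely,
\begin{equation}\label{bdry}
\dist\big(\om_{-n},\partial\cD_{\lfloor\beta n\rfloor}(\om_{-n})\big)>e^{-\gamma n/2}\quad\text{for all large }n.
\end{equation}
Let $\xi$ be the partition according to the sequence of cubes $\cD_{\lfloor\beta n\rfloor}(\om_{-n})$, $n\ge0$. Properties (a) and (b) are immediate.

For (c), take finite partitions $\mathcal A_j$ increasing to $\xi_1$. Then $\sigma^i\mathcal A_j$ is coarser than $\xi$ for $i\ge1$, so $H(\mathcal A_j|\xi)\le h(\sigma,\mathcal A_j)\le h$. Hence $H(\xi_1|\xi)\le h<\infty$, which gives (c). We prove (d) in three steps.

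\smallskip\noindent\emph{Step 1: a partition that controls the nonlinear terms.}
This is Ma\~n\'e's construction \cite{Ma}. Fix $\delta>0$ with
\[
\delta\Big(2\sum_{i\ge0}e^{-\gamma i/2}+\sum_{i\ge1}e^{-(\chi-\gamma)i}\Big)\le\frac12 .
\]
Let $\Lambda=\{\ell\le\ell_0\}$ have positive measure, and let $K$ be a large integer. Partition $\Lambda$ according to the first return time $n$ to $\Lambda$ and the cube $\cD_{Kn}(\om_0)$. Add the complement of $\Lambda$ as one atom, and join the result with $\mathcal P$. The return time is integrable, so the partition $\cQ$ so obtained has finite entropy. Also $h(\sigma,\cQ)\ge h_0$. Put $\eta=\bigvee_{i\ge0}\sigma^i\cQ$.

Let $\om$ be typical, $\om'\in\eta(\om)$ and $i\ge0$. Consider the last visit of the orbit of $\om$ to $\Lambda$ at or before time $-i-1$, and let $n$ be the return time of that visit. Then $|u_{i+1}|\le L^n\sqrt d\,2^{-Kn}$ and $\ell(\sigma^{-i}\om)\le\ell_0e^{\eps n}$. So, if $K$ is large enough,
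\begin{equation}\label{small}
\ell(\sigma^{-i}\om)|e_i|\le\delta|u_{i+1}|\qquad(i\ge0).
\end{equation}

\smallskip\noindent\emph{Step 2: closeness at one remote time gives closeness at all intermediate times.}
Put $k_N=\lceil4\gamma N/\log2\rceil$. For $N\le j<2N$ let $\zeta_{j,N}$ be the join of $\eta$ with the partition according to $\cD_{k_N}(\om_{-j})$. Let $\om$ be typical and $\om'\in\zeta_{j,N}(\om)$, so that $|u_j|\le\sqrt d\,e^{-2\gamma j}$. Put $S=\max_{0\le n\le j}e^{\gamma n}|u_n|$. From \eqref{fw}, \eqref{bw} and \eqref{small} we get, for $0\le n\le j$,
\begin{align*}
e^{\gamma n}|(p^-+p^0)u_n|&\le2\sqrt d\,\ell(\om)+2\delta S\sum_{i\ge0}e^{-\gamma i/2},\\
e^{\gamma n}|p^+u_n|&\le\ell(\om)\diam X+\delta S\sum_{i\ge1}e^{-(\chi-\gamma)i}.
\end{align*}
By the choice of $\delta$ there is a constant $C$ such that
\begin{equation}\label{wedge}
|u_n|\le C\ell(\om)e^{-\gamma n}\qquad(0\le n\le j).
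\end{equation}

\smallskip\noindent\emph{Step 3: counting entropy.}
Suppose that (d) fails. Then every $\sigma^R\xi$ is also the partition into points. So, for every $R$, the cubes $\cD_{\lfloor\beta n\rfloor}(\om_{-n})$ with $n\ge R$ generate the whole $\sigma$-algebra modulo null sets.

Let $B\subset\Omega$ be measurable and let $\eps'>0$. By \eqref{bdry} and \eqref{wedge} there are $R$ and a set $\Gamma$ of measure greater than $1-\eps'$, both independent of $j$ and $N$, with the following property. For $\om\in\Gamma$, the cubes $\cD_{\lfloor\beta n\rfloor}(\om'_{-n})$ with $R\le n\le j$ are the same for all $\om'\in\zeta_{j,N}(\om)$. Choose a set $B'$, determined by finitely many of the cubes with $n\ge R$, such that $\PP(B\triangle B')<\eps'$. For large $N$ we have $\EE(\1_{B'}|\zeta_{j,N})=\1_{B'}$ almost everywhere on $\Gamma$. Hence $\|\EE(\1_B|\zeta_{j,N})-\1_B\|_1\le3\eps'$. Applying this to the atoms of $\sigma^{-1}\cQ$ and using $H(\cQ)<\infty$, we obtain
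\[
\max_{N\le j<2N}H(\sigma^{-1}\cQ\,|\,\zeta_{j,N})\to0\quad\text{as }N\to\infty.
\]
Let $\mathcal C_N$ be the partition according to $\cD_{k_N}(\om_0)$. Its entropy is at most $4d\gamma N+O(1)$. The chain rule and invariance now give
\begin{align*}
Nh_0&\le H\Big(\bigvee_{j=N+1}^{2N}\sigma^{-j}\cQ\,\Big|\,\sigma^{-N}\eta\Big)\\
&\le H(\mathcal C_N)+\sum_{j=N}^{2N-1}H(\sigma^{-1}\cQ\,|\,\zeta_{j,N})\le4d\gamma N+o(N).
\end{align*}
This contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chart}]
Give pairs $(\om,\om')$ the distribution $d\PP(\om)\,d\PP_\om(\om')$, and define
\[
\lambda:=\operatorname*{ess\,inf}_{(\om,\om')}\ \liminf_{n\to\infty}\Big(-\frac1n\log|u_n|\Big).
\]
By Lemma~\ref{l:part}(b), $\lambda>0$. By Lemma~\ref{l:part}(d), $\om'\ne\om$ with positive probability, and for such pairs the lower limit is at most $\log L$. So $\lambda<\infty$. Apply Proposition~\ref{p:os} to this $\lambda$, with $\chi<\alpha\lambda$.

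\smallskip\noindent\emph{Step 1: linearization.}
This is a Perron-type argument; compare \cite{Cof}. For almost every pair we have $|u_n|\le e^{-\lambda n+o(n)}$. Taking $\eps<\chi/2$ small enough, we get
\[
\ell(\sigma^{-i}\om)|e_i|=O(e^{-(\lambda+\chi)i}).
\]
Apply $p^-$ to \eqref{fw} and let $j\to\infty$. The first term tends to zero, and the sum gives $p^-u_n=O(e^{-(\lambda+\chi)n})$. From \eqref{bw} we get $p^+u_n=O(ne^{-(\lambda+\chi)n})$. By \eqref{bw} again, the limit
\[
\Pi(\om,\om'):=\lim_{n\to\infty}A^np^0u_n=p^0u_0-\sum_{i\ge0}A^ip^0e_i\in E^0(\om)
\]
exists, and
\[
p^0u_n-A^{-n}\Pi(\om,\om')=\sum_{i\ge n}A^{i-n}p^0e_i=O(e^{-(\lambda+\chi)n}).
\]
Altogether, for almost every pair,
\begin{equation}\label{lin}
\om'_{-n}=\om_{-n}+A^{-n}(\om)\Pi(\om,\om')+O(e^{-(\lambda+\chi/2)n}).
\end{equation}
By the definition of $\lambda$, it follows that $\Pi\ne0$ with positive probability. The limit formula shows that $\Pi(\sigma\om,\sigma\om')=A(\om)\Pi(\om,\om')$.

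\smallskip\noindent\emph{Step 2: non-degeneracy.}
Let $S(\om)$ be the support of the law of $\Pi(\om,\cdot)$ under $\PP_\om$, and let $V(\om)\subset E^0(\om)$ be its linear span. By Lemma~\ref{l:part}(c), $\PP_{\sigma\om}$ is the image under $\sigma$ of the normalized restriction of $\PP_\om$ to $\xi_1(\om)$. Hence $S(\sigma\om)\subset A(\om)S(\om)$. In particular $\dim V$ does not increase along orbits. By ergodicity it equals a constant $D$ almost everywhere, and $D\ge1$. Also $A(\om)V(\om)=V(\sigma\om)$.

The inverse $B_k\colon V(\sigma^k\om)\to V(\om)$ of $A^k(\om)$ therefore maps $S(\sigma^k\om)$ into $S(\om)$. By Proposition~\ref{p:os}, all its singular values are $e^{-\lambda k+o(k)}$.

Since $S$ spans $V$, Poincar\'e recurrence gives, for almost every $\om$, a number $K$ and infinitely many $k$ with the following property. With $S_k=\{v\in S(\sigma^k\om):|v|\le K\}$, every linear functional $l'$ on $V(\sigma^k\om)$ satisfies $\max_{S_k}|l'|\ge\|l'\|/K$.

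Suppose that a convex quadratic $Q=Q(0)+l+q$ on $V(\om)$ vanishes on $S(\om)$. The sets $B_kS_k\subset S(\om)$ shrink to the origin, so $Q(0)=0$. Along our sequence of $k$ we then have
\[
\|l\|e^{-\lambda k-o(k)}\le\max_{S_k}|l\circ B_k|=\max_{S_k}|q\circ B_k|\le\|q\|e^{-2\lambda k+o(k)},
\]
so $l=0$. The zero set of the semidefinite form $q$ is a subspace that contains $S(\om)$. Hence $q=0$, and $Q=0$.

\smallskip\noindent\emph{Step 3: one chart for each atom.}
Let $\Omega_0$ be a Borel set of full measure on which the conclusions of Step~2 and Proposition~\ref{p:os} hold, and on which \eqref{lin} holds for $\PP_\om$-almost every $\om'$. By measurable selection there is a $\xi$-measurable map $\om\mapsto\bar\om$ with $\bar\om\in\xi(\om)\cap\Omega_0$ almost surely. Identify $V(\bar\om)$ with $\R^D$ by a $\xi$-measurable choice of isometry, and set
\[
\Phi(\om)=\Pi(\bar\om,\om),\qquad F_k^\om(v)=\bar\om_{-k}+A^{-k}(\bar\om)v.
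\]
Then (a) is \eqref{lin}, after renaming $\chi/2$ as $\chi$. Property (b) follows from Proposition~\ref{p:os}, and (c) follows from Step~2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nonc}]
Let $\lambda,\chi$ be as in Lemma~\ref{l:chart}. Choose $\delta>0$, and then $\eps>0$, so small that
\begin{equation}\label{par}
(\lambda-\eps)(1+\delta)>\lambda,\qquad2(\lambda+\eps)(1+3\delta)<\min\{(1+\kappa)\lambda,\,2\lambda+\chi\}.
\end{equation}

\smallskip\noindent\emph{Step 1: good sets.}
The convex quadratics of norm one form a compact set. So Lemma~\ref{l:chart}(b),(c) give constants $c\in(0,1)$ and $K$, and a $\xi$-measurable set $\Gamma_0$ with $\PP(\Gamma_0)>1/2$, such that for $\om\in\Gamma_0$:
\begin{itemize}
\item the singular values of $F_k^\om$ lie in $[K^{-1}e^{-(\lambda+\eps)k},Ke^{-(\lambda-\eps)k}]$ for all large $k$, uniformly in $\om$;
\item $\PP_\om(|Q(\Phi)|\ge c\|Q\|)\ge c$ for every convex quadratic $Q$.
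\end{itemize}
By Lemma~\ref{l:chart}(a), Lemma~\ref{l:part}(a) and martingale convergence, there are a constant $K'$, an integer $J\ge1$, a $\xi_J$-measurable map $\Psi\colon\Omega\to\R^D$, and a set $\Gamma_1$ with $\PP(\Gamma_1^c)<c/8$, such that on $\Gamma_1$:
\begin{itemize}
\item $|\Phi|\le K'$, and $|\om_{-k}-F_k^\om(\Phi(\om))|\le K'e^{-(\lambda+\chi)k}$ for all $k$;
\item $|Q(\Phi)-Q(\Psi)|\le\frac c4\|Q\|$ for every convex quadratic $Q$.
\end{itemize}
Put
\[
\varphi=c\1_{\Gamma_0}-\PP(\Gamma_1^c|\xi)-\1_{\Gamma_1^c},\qquad\Gamma_2=\Gamma_0\cap\Gamma_1\cap\{\PP(\Gamma_1|\xi)\ge1/2\}.
\]
Then $\int\varphi\,d\PP>c/4$ and $\PP(\Gamma_2)>1/2-3c/8>0$. Consider the intervals of integers
\[
I_n=\big((1+\delta)n,(1+2\delta)n\big],\qquad I_n'=\big((1+2\delta)n,(1+3\delta)n\big].
\]
Let $G_j$ be the set of $\om$ such that, for every $n\ge j$,
\begin{equation}\label{good}
\sigma^k\om\in\Gamma_2\text{ for some }k\in I_n,\qquad\text{and}\qquad\sum_{k\in I_n'}\varphi(\sigma^k\om)\ge\frac c4|I_n'|.
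\end{equation}
By the ergodic theorem these sets increase to a set of full measure.

Now fix $j$, a point $z$ and a small $r$. Put $n=\lceil\lambda^{-1}\log(1/r)\rceil$ and
\[
E=\{\om\in G_j:\om_0\in\Delta_\kappa(z,r)\}.
\]
All the estimates below are uniform in $z$.

\smallskip\noindent\emph{Step 2: localization.}
Let $\om\in E$, and take $k\in I_n$ with $\sigma^k\om\in\Gamma_2$. If $\om'\in\xi_k(\om)$ and $\sigma^k\om'\in\Gamma_1$, then by \eqref{par}
\[
|\om_0'-\om_0|\le2K'\big(Ke^{-(\lambda-\eps)k}+e^{-(\lambda+\chi)k}\big)<r.
\]
Thus $E$ is contained, up to a null set, in
\[
W=\Big\{\max_{k\in I_n}\PP\big(\om_0\in B(z,3r)\,\big|\,\xi_k\big)\ge\frac12\Big\}.
\]
This set is measurable with respect to $\xi_{\max I_n}$. Doob's inequality gives $\PP(W)\le2\mu(B(z,3r))$.

\smallskip\noindent\emph{Step 3: leaving the sphere.}
For $k\in I_n'$ consider the convex quadratic
\[
Q_k(v)=\big|F_k^{\sigma^k\om}(v)-z\big|^2-r^2,
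\]
which depends $\xi_k$-measurably on $\om$. The event
\[
H_k=\Big\{\om:\sigma^k\om\in\Gamma_0,\ |Q_k(\Psi(\sigma^k\om))|\ge\frac c2\|Q_k\|\Big\}
\]
is $\xi_{k+J}$-measurable. The properties of $\Gamma_0$ and $\Gamma_1$ give
\begin{equation}\label{esc}
\PP(H_k|\xi_k)\ge\big(c\1_{\Gamma_0}-\PP(\Gamma_1^c|\xi)\big)\circ\sigma^k.
\end{equation}
Suppose that $\om\in E$ and $\sigma^k\om\in\Gamma_0\cap\Gamma_1$. The quadratic part of $Q_k$ shows that $\|Q_k\|\ge K^{-2}e^{-2(\lambda+\eps)k}$. On the other hand, $F_k^{\sigma^k\om}(\Phi(\sigma^k\om))$ is within $K'e^{-(\lambda+\chi)k}$ of the point $\om_0\in\Delta_\kappa(z,r)$. Hence, by \eqref{par},
\[
|Q_k(\Phi(\sigma^k\om))|=O\big(r^{1+\kappa}+re^{-(\lambda+\chi)k}\big)=o(\|Q_k\|).
\]
For small $r$ this implies $\om\notin H_k$. So $\1_{H_k}\le\1_{\Gamma_1^c}\circ\sigma^k$ on $E$.

Put $Y_k=\PP(H_k|\xi_k)-\1_{H_k}$. By \eqref{esc} and \eqref{good}, almost everywhere on $E$ we have
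\begin{equation}\label{dev}
\sum_{k\in I_n'}Y_k\ge\sum_{k\in I_n'}\varphi\circ\sigma^k\ge\frac c4|I_n'|.
\end{equation}
Along each residue class modulo $J$, the $Y_k$ are martingale differences bounded by one. If the left side of \eqref{dev} is at least $c|I_n'|/4$, then one of these $J$ classes contributes at least $c|I_n'|/(4J)$. By the Azuma--Hoeffding inequality, the conditional probability of this event given $\xi_{\max I_n}$ is at most $Je^{-c'n}$, where $c'>0$ depends only on $c,\delta,J$. Therefore
\[
\PP(E)\le Je^{-c'n}\PP(W)\le2Jr^{c'/\lambda}\mu(B(z,3r)),
\]
and any $\theta\in(0,c'/\lambda)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
It suffices to treat one rational $\kappa>1$ at a time. Let $\mu_j$ be the image of $\PP|_{G_j}$ under $\om\mapsto\om_0$. By Lemma~\ref{l:nonc} and (F2), for almost every $x$ and small $r$,
\[
\mu_j(\Delta_\kappa(x,r))\le r^{\theta/2}\mu(B(x,r)).
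\]
The densities $d\mu_j/d\mu$ increase to $1$ almost everywhere. Apply Lemma~\ref{l:dens} to $\mu_j$ and let $j\to\infty$.
\end{proof}

\section{Applications and Examples}

\subsection{Weakly Markov Systems}

We begin with a more general form of Theorem~\ref{A}.

\begin{thm}\label{t:gen}
Suppose that the system is rapidly mixing. Assume either that it is smooth and has positive entropy, or that $X\subset\R^d$ and $\ld>\lfloor (d-1)/2\rfloor$ almost everywhere. Then for almost every $x$ the Poisson law holds for $B(x,r)$ as $r\to0$.
\end{thm}

\begin{proof}
In the second case combine Theorems~\ref{D} and~\ref{E}. In the first case let $L\ge2$ be a Lipschitz constant of $T$. The ball $B(x,\eps L^{-n})$ lies in the Bowen ball of length $n$ and radius $\eps$. The Brin--Katok formula \cite{BK} thus gives $\ld\ge h_\mu(T)/\log L>0$ almost everywhere. Now combine Theorems~\ref{C} and~\ref{E}.
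\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A Weakly Markov system is rapidly mixing, so we only need to see that its entropy is positive. A system of zero entropy is invertible modulo null sets \cite{Ro}. In that case every bounded Lipschitz function $g$ can be written as $f_n\circ T^n$ with $\|f_n\|_\infty\le\|g\|_\infty$. Condition (i) then forces $\Cov(g,g)=0$. So $\mu$ is a point mass, contrary to (ii).
\end{proof}

\subsection{Repellers, Holomorphic Endomorphisms and Axiom A Diffeomorphisms}

\begin{cor}
The Poisson law, and hence \eqref{entry} and \eqref{return}, hold along all radii at almost every point for each of the following measures:
\begin{enumerate}[\rm(a)]
\item the equilibrium state of a H\"older potential on an infinite, topologically mixing $C^{1+\alpha}$ expanding repeller;
\item the equilibrium state of an admissible potential, in the sense of \cite[Section~4.2]{PUZ}, for a holomorphic endomorphism of degree at least two of a complex projective space;
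\item the equilibrium state of a H\"older potential on an infinite, topologically mixing basic set of a $C^{1+\alpha}$ Axiom A diffeomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
The systems in (a) and (b) are smooth, and they are shown to be Weakly Markov in \cite[Sections~4.1 and~4.2]{PUZ}. So Theorem~\ref{t:gen} applies to them.

In case (c), $\mu$ has positive entropy and is the image, under a H\"older coding, of a Gibbs measure on a mixing subshift of finite type. For that measure, events determined by the coordinates $\le0$ and $\ge n$ respectively have covariance $O(\gamma^n)$, uniformly, for some $\gamma<1$; see \cite{Bo}. In \eqref{RM}, replace each $g_j$ by a $[0,1]$-valued function of the coordinates in $[-n/3,n/3]$. The total error is $O(LN\gamma_1^n)$ for some $\gamma_1<1$, and the remaining covariance is exponentially small in $n$. Hence the system is rapidly mixing, and Theorem~\ref{t:gen} applies again.
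\end{proof}

\subsection{Weakly Markov Systems without the Exponential Law}

We now prove Theorem~\ref{B}. Let $m=\lfloor (d-1)/2\rfloor\ge1$. It is enough to work in $\R^m\times\R^m\times\R\subset\R^d$. Each point of $\R^m\times\{0\}\times\{0\}$ is equidistant from all the points of an $m$-dimensional sphere centred at the origin in the last two factors. This is a variant of Lenz's configuration from the unit distance problem.

We insert this configuration, with very high precision, into a self-similar set. A tiny radial displacement then decides whether the spherical piece lies inside or outside a given ball. We let this displacement depend on a quantity that stays constant for much longer than the entry time.

\smallskip\noindent\emph{Step 1: the base system.}
Let $\Sigma$ be the space of sequences $w=(w_1,w_2,\dots)$ of digits from $\{-1,0,1\}^m$. Let $\sigma$ be the shift, and let $\nu$ be the uniform Bernoulli measure, in which each digit has weight $\beta=3^{-m}$. Define $\theta\in(0,1/3]$ by $\theta^s=\beta$, so that $\theta<1/3$ exactly when $s<m$. Put $\dist(w,w')=\theta^j$, where $j$ is the first index at which $w$ and $w'$ differ, and let
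\[
\pi_0(w)=\sum_{j\ge1}\theta^jw_j\in[-1/2,1/2]^m.
\]
The image of $\nu$ gives mass $O(t^s)$ to balls of radius $t$. Moreover,
\begin{equation}\label{sep}
\text{if }w_j=0\text{ and }w'\text{ differs from }w\text{ before index }j,\text{ then }|\pi_0w-\pi_0w'|\ge\theta^j.
\end{equation}
To see this, look at a coordinate in which the first differing digits differ, and use $2\theta/(1-\theta)\le1$.

\smallskip\noindent\emph{Step 2: the embedding.}
Let $e$ denote the digit $(1,0,\dots,0)$. Choose integers $l_k\ge3$ and put
\[
N_k=\lfloor\beta^{-l_k}/k\rfloor,\qquad R_k=\beta^{-5N_k},\qquad M_k=R_k^3.
\]
We let $l_k$ grow so fast that $\sum1/l_k<\infty$, $l_k\le N_k$ and $N_{k+1}\ge5N_k+2M_k$. We drop the index $k$ from $l,N,R,M$. Constants in $O(\cdot)$ depend only on $m$ and $\theta$.

The \emph{markers} of stage $k$ are the two words $v_0=e\,0^{l-2}\,0$ and $v_1=e\,0^{l-2}\,e$ of length $l$. A marker \emph{occurs at $p$} in $w$ if $\sigma^pw$ begins with it. Occurrences at different places share at most one position.

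Let $Y(w)=1$ if $w_1,\dots,w_M$ contain more digits $e$ than digits $0$, and let $Y(w)=-1$ otherwise. With $t=t(w)=\sum_{j\le2M}\theta^jw_j$, so that $|t|\le m/2$, define
\[
H_0(w)=(0,0,10m),\qquad H_1(w)=\Big(-t,\ t,\ 10m+\sqrt{m^2-|t|^2}+\theta^MY(w)\Big).
\]
Let $h_k(w)=\theta^lH_i(\sigma^lw)$ if $w$ begins with $v_i$, and $h_k(w)=0$ otherwise. The functions $H_0$ and $H_1$ are bounded and Lipschitz, uniformly in $k$. It follows that the functions $\theta^ph_k\circ\sigma^p$ are Lipschitz, uniformly in $k$ and $p$.

Let $\phi_k$ equal $1$ on $[2N,3N]$, vanish outside $(N,4N)$, and be linear on the two remaining intervals. Define
\[
f_k=\sum_p\phi_k(p)\theta^p\,h_k\circ\sigma^p,\qquad f=\sum_kf_k,\qquad\pi(w)=(\pi_0(w),0,0)+f(w).
\]
Note that $f_k=O(\theta^N)$ and that $f_k$ depends only on the first $5N+2M$ digits. The linear map $\Lambda(y_1,y_2,y_3)=y_1+y_2$ has norm $\sqrt2$ and annihilates $f$, so $\Lambda\circ\pi=\pi_0$.

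By \eqref{sep}, $\pi$ is injective on the invariant set $\Sigma'$ of sequences with infinitely many zero digits, which has full measure. If $\theta<1/3$ it is injective on all of $\Sigma$. We take $X=\pi(\Sigma)$ if $\theta<1/3$ and $X=\pi(\Sigma')$ if $\theta=1/3$. In both cases $T=\pi\sigma\pi^{-1}$ and $\mu=\pi_*\nu$.

\smallskip\noindent\emph{Step 3: regularity.}
We have
\[
\psi_k:=f_k\circ\sigma-\theta^{-1}f_k=\theta^{-1}\sum_{N<p\le4N}\big(\phi_k(p-1)-\phi_k(p)\big)\theta^p\,h_k\circ\sigma^p.
\]
The differences of $\phi_k$ are at most $1/N$ in modulus, and at any given point only $O(N/l)$ terms are nonzero. So $\psi_k$ has Lipschitz constant $O(1/l_k)$. Each $\psi_k$ is also locally constant. Hence $\psi=\sum_k\psi_k$ is Lipschitz, and
\begin{equation}\label{little}
|\psi(w)-\psi(w')|=o(\dist(w,w'))\quad\text{uniformly as }\dist(w,w')\to0.
\end{equation}
Since $f=-\sum_{j\ge0}\theta^{j+1}\psi\circ\sigma^j$, the image under $\pi$ of a cylinder of length $n$ has diameter $O(n\theta^n)$.

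Suppose that $\theta<1/3$. Then $\pi_0$ is bi-Lipschitz. By \eqref{little} and Whitney's extension theorem, $\psi\circ\pi_0^{-1}$ extends to a $C^1$ map $\widetilde\psi\colon\R^m\to\ker\Lambda$ whose derivative vanishes on $\pi_0(\Sigma)$. The open sets $O_a=\Lambda^{-1}\big(\theta a+\theta(-\frac12,\frac12)^m\big)$, indexed by the digits $a$, are disjoint and cover $X$. The formula
\[
T(y)=\theta^{-1}y-(a,0,0)+\widetilde\psi(\Lambda y),\qquad y\in O_a,
\]
extends $T$ to a $C^1$ map with $DT=\theta^{-1}\mathrm{Id}$ on $X$.

Let $y$ have a bounded forward orbit in $\bigcup_aO_a$, with itinerary $w$. Applying $\Lambda$ gives $\Lambda y=\pi_0w$. Then $T^ny-T^n\pi w=\theta^{-n}(y-\pi w)$, so $y=\pi w$. Thus $X$ is locally maximal, and it is a $C^1$ expanding repeller.

\smallskip\noindent\emph{Step 4: the system is Weakly Markov.}
Now let $\theta\le1/3$ be arbitrary. If $g$ is H\"older, then $g\circ\pi$ is uniformly exponentially close to a function of the first $n$ digits, and such a function is independent of $\sigma^nw$. This gives (i). The bound $\mu(B(x,r))=O(r^s)$, obtained by applying $\Lambda$, together with the bound on the diameters of cylinders, gives $\ld=\ud=s$ on $X$. This is (ii).

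By the Borel--Cantelli lemma, for almost every $w$ and all large $n$ there is a zero digit among $w_{n+1},\dots,w_{2n}$, and
\begin{equation}\label{noov}
[w|_n]\cap\sigma^{-j}[w|_n]=\emptyset\qquad(1\le j\le n/2),
\end{equation}
where $[w|_n]$ is the cylinder of length $n$ containing $w$. By \eqref{sep}, all the points of $X\cap B(\pi w,\theta^{2n}/2)$ have codes in $[w|_n]$. This proves (iii).

\smallskip\noindent\emph{Step 5: the bad balls.}
For $p\in[2N,3N]$ let $E_k(p)$ be the event that $v_0$ occurs at $p$ and that no marker occurs at any other place in $(N,4N)$. For large $k$,
\[
\nu(E_k(p))\ge\beta^l(1-6N\beta^{l-1})\ge\beta^l/2.
\]
These events are disjoint, so their union over $p$ has measure at least $1/(4k)$. The unions for different $k$ depend on disjoint sets of digits. Hence almost every $w$ lies in some $E_k(p)$ for infinitely many $k$.

Fix such a $w$, satisfying also \eqref{noov}, and a large such $k$. Put
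\[
x=\pi w,\quad n=p+l,\quad u=w|_{n-1},\quad y=\pi_0(\sigma^nw),\quad r=\theta^n\sqrt{m^2+|e-y|^2}.
\]
Then $\theta^n\sqrt{m^2+1/4}\le r\le2m\theta^n$. Let $B\subset\Sigma$ be the set of codes of the points of $X\cap B(x,r)$. The word $u$ ends with $l-2$ zeros. So by \eqref{sep} there is a constant $j_0$ such that $B\subset C:=[w|_{n-j_0}]$.

Call $w'\in C$ \emph{regular} if no marker occurs in $w'$ at any place in $(N,4N)$ other than $p$. A marker at a place before $p$ would have to end by position $p+1$, because $w'_{p+1}=e$. It would then also occur in $w$, which is impossible. A marker at a place after $p$ must begin after position $n-j_0$. So the irregular sequences in $C$ have measure at most $6N\beta^l\nu(C)=o(\beta^n)$.

The functions $f_i$ with $i<k$ are constant on $C$, and $\sum_{i>k}f_i=O(\theta^{n+2M})$. For regular $w'$ there are three cases.
\begin{itemize}
\item If $w'\notin[u0]\cup[ue]$, then $f_k(w')=0$. The last coordinates of $\pi w'$ and $x$ differ by $(10m+o(1))\theta^n$, so $w'\notin B$.
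\item If $w'\in[u0]$, then $f_k(w')=f_k(w)$. So $|\pi w'-x|\le(\sqrt m+o(1))\theta^n$, and $w'\in B$.
\item If $w'\in[ue]$, then, with $t$ and $Y$ evaluated at $\sigma^nw'$,
\[
\theta^{-n}(\pi w'-x)=\Big(e-y,\ t,\ \sqrt{m^2-|t|^2}+\theta^MY\Big)+O(\theta^{2M}).
\]
Hence $\theta^{-2n}(|\pi w'-x|^2-r^2)=2\theta^MY\sqrt{m^2-|t|^2}+O(\theta^{2M})$. So $w'\in B$ if and only if $Y(\sigma^nw')=-1$.
\end{itemize}
We conclude that $\nu(B\triangle B')=o(\beta^n)$, where
\[
B'=[u0]\cup\big([ue]\cap\{Y\circ\sigma^n=-1\}\big).
\]
Since $\nu(Y=-1)\to1/2$, it follows that $\nu(B)=(3/2+o(1))\beta^n$.

\smallskip\noindent\emph{Step 6: the limit laws.}
Put $U_0=[u0]$ and $U_1=[u0]\cup[ue]$. Both sets satisfy the hypotheses of Lemma~\ref{l:crit} with $q=n$. Indeed, the covariance in \eqref{cov} vanishes. By \eqref{noov} there are no returns up to time $(n-1)/2$, and a return at a time $j\le n$ has conditional probability at most $\beta^{j-1}$. So the entry times to $U_0$ and $U_1$ are asymptotically exponential.

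Fix $t>0$. Replacing $B$ by $B'$ changes the probability of an entry by time $t/\nu(B)$ by $o(1)$. Since $n\le4N$, we have $n+t/\nu(B)\le R$ for large $k$. The difference of digit counts that defines $Y$ changes by at most $2R$ under $R$ or fewer shifts, while its standard deviation is of order $\sqrt M=R^{3/2}$. By the central limit theorem, outside a set of measure $o(1)$ we therefore have
\[
Y\circ\sigma^j=Y\circ\sigma^R\quad\text{for all }0\le j\le R.
\]
Outside that set, entering $B'$ by time $t/\nu(B)$ means entering $U_0$ if $Y\circ\sigma^R=1$, and entering $U_1$ if $Y\circ\sigma^R=-1$. These two entry events depend only on the first $R$ digits, so they are independent of $Y\circ\sigma^R$. Since $\nu(U_0)/\nu(B)\to2/3$ and $\nu(U_1)/\nu(B)\to4/3$, we obtain
\[
\nu\big(\tau_B>t/\nu(B)\big)\longrightarrow\tfrac12e^{-2t/3}+\tfrac12e^{-4t/3}.
\]

Finally, invariance gives the identity
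\[
\nu(\tau_B\le j)=\nu(B)\sum_{i=0}^{j-1}\nu_B(\tau_B>i);
\]
compare \cite{HLV}. The summands are monotone in $i$. Hence $\nu_B(\tau_B>t/\nu(B))$ converges to minus the derivative of the limit above, which is $\frac13e^{-2t/3}+\frac23e^{-4t/3}$. This completes the proof of Theorem~\ref{B}.\qed

\end{document}
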